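\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\lpi}{\langle\pi\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sw}{sw}

\begin{document}

\title{Purity of singular supports and Swan conductors\\
in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
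\maketitle

\begin{abstract}
R.~Ooe and D.~Takeuchi proved that the singular support of an \'etale
sheaf on a regular scheme $X$ of mixed characteristic exists in
T.~Saito's Frobenius-Witt cotangent bundle and has dimension at most
$\dim X$. We prove the opposite inequality for every irreducible
component not contained in a cone determined by the generic fiber.
If $X$ is smooth and the sheaf is lisse on the generic fiber, we prove
it for every component other than the zero section.

We also prove a theorem of Deligne-Laumon type in mixed
characteristic. The Swan conductor of a lisse sheaf along a section is
maximal exactly when the section is transversal to the singular
support, and it drops along a hypersurface.
\end{abstract}

Let $K$ be a complete discrete valuation field of characteristic $0$
whose residue field $k$ is algebraically closed of characteristic
$p>0$. Let $O$ be its ring of integers, $\pi$ a uniformizer and
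$S=\Spec O$. Let $X$ be a regular scheme of finite type over $S$ of
dimension $n$. By Saito's regularity criterion \cite{FW}, the
Frobenius-Witt differentials define a vector bundle $FT^*X$ of rank $n$
on the closed fiber $X_k$. This bundle was introduced in order to carry
the singular support $SS\cF$ of a constructible complex $\cF$ on $X$
\cite{MS}.

Over a field, Beilinson \cite{Be} proved that $SS\cF$ exists and that
all its irreducible components have dimension $n$. In mixed
characteristic, Saito \cite{rel} constructed a relative variant, and
Ooe and Takeuchi \cite{OT} recently proved that $SS\cF$ exists and that
its components have dimension at most $n$. The subject of this article
is the remaining part of Beilinson's theorem, the lower bound.

The lower bound cannot hold without exception. If $X$ is flat over $S$,
the singular support of a non-zero constant sheaf is the zero section,
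of dimension $n-1$. This component comes from the generic fiber. In
Definition \ref{dfHor} we attach to the singular support of
$\cF|_{X_K}$ a closed cone $\Hor\cF\subset FT^*X$ of pure dimension
$n$. Our main result, Theorem \ref{thmpure}, is that
\[
SS\cF\cup \Hor\cF\ \text{ is of pure dimension } n .
\]
If $X$ is smooth over $S$ and $\cF$ is lisse on $X_K$, with arbitrary
ramification along $X_k$, we obtain the complete statement: every
irreducible component of $SS\cF$ has dimension $n$ or is a component of
the zero section. For a general $\cF$, we do not determine the
dimensions of the components contained in $\Hor\cF$.

The second result relates the singular support to conductors. Let $T$
be smooth over $S$ with irreducible closed fiber, let
$j\colon T_K\to T$ be the open immersion and let $\cL$ be a lisse sheaf
on $T_K$. A section $a\in T(O)$ gives a representation $a^*\cL$ of the
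Galois group of $K$. In Theorem \ref{thmDL} we prove that its Swan
conductor takes the largest possible value if and only if $a$ is
transversal to $SS(j_!\cL)$. Moreover, the sections where it is smaller
are those lying above a hypersurface in $T(O/\pi^2)$. In equal
characteristic, such statements come from the theorem of Deligne and
Laumon \cite{La} on families of curves; see also \cite{CC}, \cite{Hu}.
In mixed characteristic, conductors of rank one sheaves along curves
are studied in \cite{KLS}, and the proof of the upper bound in
\cite{OT} uses constancy of ramification as a sufficient condition for
transversality.

The difficulty in both theorems is that the sections of $T$ are not the
fibers of a morphism from $T$ to a variety over $k$. Hence there is no
sheaf of vanishing cycles on a parameter space to which the
Zariski-Nagata theorem could be applied. We parametrize sections by Witt
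vectors of perfect $k$-algebras and define their vanishing cycles in
Section \ref{sW}. Tilting shows that these are built from direct
summands of vanishing cycles in characteristic $p$, and so satisfy an
excision property. Tilting is used to prove purity theorems in
\cite{CS}. The use of absolutely integrally closed rings and of excision
is inspired by \cite{BM} and \cite{HS}.

Section \ref{sSS} contains preliminaries. In Section \ref{sac} we compare
the vanishing cycles with transversality and prove that a
non-transversal locus of codimension $2$ is empty, under a finiteness
condition. In Section \ref{sSw} we compute the dimension of the
vanishing cycles. One $\bZ_p$-extension of $K$ gives the formula only
after summing over all twists, and we separate the terms by varying the
$\bZ_p$-extension. In Section \ref{spure} we deduce the main theorem by
the Radon transform, used as in \cite{Be} and \cite{OT}.

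\section{Singular supports and sections}\label{sSS}

We collect what we need on singular supports and describe the sections
of a smooth scheme that are not transversal to them.

We fix a finite field $\Lambda$ of characteristic $\ell\neq p$ as
coefficients. A constructible complex is called lisse if its cohomology
sheaves are locally constant. A pull-back is often denoted by the same
letter, and for a ring $E$ we write $R\Gamma_Z(E,-)$ for
$R\Gamma_Z(\Spec E,-)$. Functors with values in complexes are regarded
as functors to the derived $\infty$-category, and $\fib$ denotes the
mapping fiber.

Let $X$ be a regular scheme of finite type over $S$. We say that $X$
has dimension $n$ if its local rings at the closed points of $X_k$ do.
For such a point $x$, put $T^*_xX={\mathfrak m}_x/{\mathfrak m}_x^2$.
The fiber of $FT^*X$ at $x$ is the Frobenius pull-back of $T^*_xX$
\cite[Proposition 2.6]{FW}. So we regard the closed points of $FT^*X$ as
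pairs $(x,\xi)$ with $\xi\in T^*_xX$. If $X$ is smooth over $S$, then
$\pi$ spans a line subbundle $\lpi\subset FT^*X$.

Let $h\colon W\to X$ be a separated morphism of finite type with $W$
regular. For a closed point $w\in W_k$, let $\Ker_w(h)$ be the kernel
of $T^*_{h(w)}X\to T^*_wW$. For a closed conical subset
$C\subset FT^*X$, the morphism $h$ is {\em $C$-transversal} at $w$ if
$\Ker_w(h)$ contains no non-zero element of $C$. This is an open
condition on $w$. For a constructible complex $\cF$ on $X$, the morphism
$h$ is {\em $\cF$-transversal} if the canonical morphism
\[
c_{\cF,h}\colon h^*\cF\otimes Rh^!\Lambda\to Rh^!\cF
\]
is an isomorphism. The singular support $SS\cF$ is the smallest $C$ with
two properties: it contains the zero section over
${\rm supp}\,\cF\cap X_k$, and every $C$-transversal $h$ is
$\cF$-transversal on a neighborhood of $W_k$.

We use the following facts from \cite[Section 1.1, Proposition
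3.1.3]{MS}. Smooth morphisms are $\cF$-transversal. For a composition,
\begin{equation}
c_{\cF,hh'}=Rh'^!(c_{\cF,h})\circ c_{h^*\cF\otimes Rh^!\Lambda,\,h'},
\label{eqc}
\end{equation}
and $Rh^!\Lambda$ is invertible. For $f$ smooth we have
$SS(f^*\cF)\subset f^\circ SS\cF$, and for $f$ proper we have
$SS(Rf_*\cF)\subset f_\circ SS\cF$. Here $f^\circ C$ is the set of
pull-backs of elements of $C$, and $f_\circ C$ is the set of covectors
having a pull-back in $C$.

\begin{thm}[Ooe-Takeuchi]\label{thmOT}
Let $\cF$ be a constructible complex on a regular scheme $X$ of finite
type over $S$ of dimension $n$.

{\rm 1. (\cite[Theorem A, Corollaries 2.7, 2.8]{OT})}
The singular support exists and commutes with \'etale localization. It
is the union of the zero section over ${\rm supp}\,\cF\cap X_k$ and the
closure of the union of the spaces $\Ker_w(h)$, taken over the pairs
$(h,w)$ such that $\dim\Ker_w(h)\leqq1$ and $h$ is $\cF$-transversal on
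no neighborhood of $w$.

{\rm 2. (\cite[Theorem B]{OT})}
We have $\dim SS\cF\leqq n$.

{\rm 3. (\cite[Lemma 3.1]{OT})}
For a closed immersion $i$ of $X$ into a regular scheme of finite type
over $S$, we have $SS(i_*\cF)=i_\circ SS\cF$.
\end{thm}

\begin{df}\label{dfHor}
Let $i\colon X\to P$ be a closed immersion into a smooth scheme over
$S$. Let $\Sigma\subset T^*(P/S)$ be the closure of Beilinson's singular
support of $(i_*\cF)|_{P_K}$. We define $\Hor\cF\subset FT^*X$ to be the
set of images of those $\xi\in T^*_xP$ whose restriction to
$T^*_xP_k$ lies in $\Sigma$.
\end{df}

The set $\Sigma$ is stable under adding differentials of equations of
$X$, because its generic fiber is. Its closed fiber is of pure
dimension $\dim P_k$ by \cite{Be} and flatness. Hence $\Hor\cF$ is a
closed conical subset, empty or of pure dimension $n$. It does not change
if $P$ is replaced by an \'etale neighborhood of $X$, or by
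$P\times\bA^1\supset P\times 0$. Comparing two embeddings with their
product, we see that it does not depend on $i$, so it is defined for
every $X$ by gluing. If $X$ is smooth over $S$ and $\cF$ is lisse on
$X_K$, then $\Hor\cF\subset\lpi$.

Now let $T$ be smooth over $S$ of relative dimension $N$, and put
$J(T)=T(O/\pi^2)$. For a section $a\in T(O)$ through $y\in T_k$, let
$\bar a\in J(T)$ be its class and let $a^\perp\subset T^*_yT$ be its
conormal space. The latter depends only on $\bar a$. Let
$t\colon T\to\bA^N_S$ be \'etale and write
$t_i(a)\equiv[t_i(y)]+\pi[v_i]\bmod\pi^2$, where $[\ ]$ is the
Teichm\"uller lifting. Then $\bar a\mapsto(y,v)$ identifies $J(T)$ with
the set of closed points of $T_k\times\bA^N$. A change of coordinates
induces an automorphism of the perfection, so $J(T)$ has a well-defined
Zariski topology. We have
\begin{equation}
a^\perp=\Bigl\{c_0\pi+\sum_ic_i(t_i-[t_i(y)])\ \Big|\
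c_0+\sum_ic_iv_i=0\Bigr\},
\label{eqperp}
\end{equation}
and $c_0^p,\ldots,c_N^p$ are linear coordinates on $FT^*T$.

\begin{lm}\label{lmJ}
{\rm 1.}
Let $C\subset FT^*T$ be closed and conical. The set $Z(C)\subset J(T)$
of classes of sections that are not $C$-transversal is closed, of
dimension at most $\dim C+N-2$. The set of $\bar a$ such that
$a^\perp\cap C$ contains only finitely many lines is open.

{\rm 2.}
For an open subset $\Omega\subset J(T)$, the union of the sets
$a^\perp\setminus\{0\}$ for $\bar a\in\Omega$ is open in $FT^*T$.
\end{lm}

\begin{proof}
Consider the variety of pairs consisting of $\bar a$ and a line in
$a^\perp$. By (\ref{eqperp}), up to universal homeomorphisms, it is a
$\bP^{N-1}$-bundle over $J(T)$ and an $\bA^{N-1}$-bundle over
$\bP(FT^*T)\setminus\bP(\lpi)$. The assertions follow because the first
projection is proper and the second is open.
\end{proof}

For a constructible complex $\cG$ on $T$, we put $Z(\cG)=Z(SS\cG)$. By
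Theorem \ref{thmOT}.2, this set is nowhere dense in $J(T)$.

The next lemma expresses transversality by means of Kummer coverings.

\begin{lm}\label{lmKum}
Let $W$ be smooth over $S$, let $s$ be a function defining a divisor
$i\colon V(s)\to W$ smooth over $S$, and let $w\in V(s)_k$ be a closed
point. Let $\cG$ be a constructible complex on $W$.

{\rm 1.}
Assume that $q\colon W[s^{1/\ell}]\to W$ is $\cG$-transversal near $w$.
Let $Z\subset V(s)$ be closed and let $W_{(w)}$ be the strict
localization. Then the pull-back
$H^*_Z(W_{(w)},\cG)\to H^*_{Z}(W_{(w)}[s^{1/\ell}],\cG)$ is zero.

{\rm 2.}
If $R\Gamma_w(W[s^{1/\ell^\infty}],\cG)=0$, then
$R\Gamma_w(c_{\cG,i})$ is an isomorphism.
\end{lm}

\begin{proof}
1. The adjoint $\Lambda\to Rq^!\Lambda$ of the trace is a morphism of
lisse sheaves of rank one. It is an isomorphism where $s\neq0$, hence
everywhere. So $c_{\cG,q}$ is the adjoint of the trace
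$q_*q^*\cG\to\cG$. Since $q$ is a universal homeomorphism over $Z$, the
assumption implies that the trace induces an isomorphism on $H^*_Z$.
Its composition with the pull-back is multiplication by $\ell=0$.

2. Let $j$ be the complement of $i$, let
$q\colon W[s^{1/\ell^\infty}]\to W$ be the projection and let $\tau$
generate $\bZ_\ell(1)$. By purity, $q_*\Lambda=Rj_*j^*q_*\Lambda$. Hence
$Rj_*\Lambda$ is the fiber of $\tau-1$ on $q_*\Lambda$, and the
assumption gives $R\Gamma_w(\cG\otimes Rj_*\Lambda)=0$. We also have
$R\Gamma_w(Rj_*j^*\cG)=0$. The cone of $c_{\cG,i}$ is, up to a shift,
the cone of $\cG\otimes Rj_*\Lambda\to Rj_*j^*\cG$
\cite[Lemma 1.1.3]{MS}.
\end{proof}

\section{Vanishing cycles over Witt vectors}\label{sW}

We define the vanishing cycles of a family of sections and transfer
their formal properties from characteristic $p$.

In this section and the next, $T$ is an affine scheme \'etale over
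$\bA^N_S$. We fix a function $g$ on $T$ whose zero scheme $\Delta$ in
$T_K$ is a smooth divisor, possibly empty. We also fix a constructible
complex $\cG$ on $T$ that is lisse on $T_K\setminus\Delta$ and on
$\Delta$. If $\cG$ is lisse on $T_K$, we take $g=\pi$.

For a $k$-algebra $R$, put $\bW(R)=W(R_{\rm perf})\otimes_{W(k)}O$. This
is the unique $\pi$-adically complete flat $O$-algebra with reduction
$R_{\rm perf}$.

\begin{df}\label{dffam}
Let $Y$ be a smooth connected affine scheme over $k$.

{\rm 1.}
A {\em family} over $Y$ is a morphism
$\rho\colon\Spec\bW(\cO(Y))\to T$ over $S$. It is {\em admissible} if
$\rho^*g=[g_0]+\pi\varepsilon$ with $g_0\in\cO(Y)_{\rm perf}$ and
$\varepsilon$ a unit.

{\rm 2.}
For an $\cO(Y)$-algebra $R$, put
$\cK(R)=R\Gamma_{V(\pi)}(\bW(R),\cG)$.

{\rm 3.}
A normal domain with algebraically closed fraction field is called
{\em a.i.c.} For an a.i.c.\ local domain $A$ over $\cO(Y)$, put
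\[
\Phi(A)=\fib(\cK(A)\to\cK(\Frac A)).
\]
\end{df}

A closed point $u\in Y$ gives a section $\rho_u\in T(O)$, and
$u\mapsto\bar\rho_u$ is a morphism on perfections. Admissibility of a
section is an open condition on $J(T)$. A family is admissible if and
only if all its sections are. For $g=\pi$ the condition is automatic.
Localizations and integral quotients of a.i.c.\ domains are a.i.c., and
a.i.c.\ local domains are strictly henselian.

We will use the following known results.

\begin{thm}\label{thmknown}
{\rm 1. (Fujiwara-Gabber, \cite[Theorem 6.11]{BM})}
Let $E\to E'$ be a morphism of rings and $a\in E$. Assume that
$E/a^m\to E'/a^m$ is bijective for every $m$. Then
$R\Gamma_Z(E,-)\to R\Gamma_Z(E',-)$ is an isomorphism for closed subsets
$Z\subset V(a)$ and torsion sheaves on $\Spec E$.

{\rm 2. (\cite{Ga}, \cite[Proposition 5.4.53]{GR})}
Let $E$ be henselian along $a$. Then $\Spec E$ and $V(a)$ have the same
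cohomology with torsion coefficients. If $a$ is a non-zero divisor and
$\hat E$ is the $a$-adic completion, then $E[1/a]$ and $\hat E[1/a]$
have the same finite \'etale coverings.

{\rm 3. (\cite[Theorem 3.6.21]{KL}, \cite[Theorem 2.2.7]{CS})}
Let $P$ be a $\pi$-adically complete perfectoid $O$-algebra and let
$\delta\in P^\flat$ satisfy $V(\delta^\sharp)=V(\pi)$. Then $P[1/\pi]$
and $P^\flat[1/\delta]$ have the same finite \'etale coverings, and
corresponding lisse sheaves have the same cohomology, functorially
in $P$.
\end{thm}

In 3, the case of lisse sheaves follows from that of constant sheaves by
Galois descent. Below, $j_!$ denotes extension by zero.

\begin{lm}\label{lmtilt}
Let $X\to Y$ be smooth and affine, and let $D=V(\delta)\subset X$ be
finite over $Y$. Let $P$ be a functor from $\cO(Y)$-algebras to
$\pi$-adically complete perfectoid $O$-algebras. Assume that $P(R)^\flat$
is functorially the $\delta$-adic completion of $\cO(X_R)_{\rm perf}$
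and that $V(\delta^\sharp)=V(\pi)$. Let $\cL$ be a lisse sheaf on
$\Spec P(\cO(Y))[1/\pi]$. Then, after replacing $X$ by an \'etale
neighborhood of $D$, there exist a lisse sheaf $\cL^\flat$ on
$X\setminus D$ and a functorial isomorphism
\[
R\Gamma_{V(\pi)}(P(R),j_!\cL)\simeq R\Gamma_{D_R}(X_R,j_!\cL^\flat).
\]
\end{lm}

\begin{proof}
Components of $X$ contained in $D$ contribute nothing, so we may assume
that $\delta$ is a non-zero divisor. By Theorem \ref{thmknown}.3 and 2,
the sheaf $\cL$ corresponds to a lisse sheaf on the complement of $D$ in
the henselization of $X$ along $D$. It descends to an \'etale
neighborhood. By Theorem \ref{thmknown}.2, the left hand side is
$R\Gamma(P(R)[1/\pi],\cL)[-1]$. By Theorem \ref{thmknown}.1 and 2, the
right hand side is $R\Gamma(P(R)^\flat[1/\delta],\cL^\flat)[-1]$. These
agree by Theorem \ref{thmknown}.3.
\end{proof}

\begin{pr}\label{prK}
For an admissible family, the functor $\cK$ has the following
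properties.

{\rm 1.}
It is uniformly bounded below, commutes with filtered colimits, and
satisfies descent for Zariski coverings and for finite surjective
morphisms.

{\rm 2.}
For an a.i.c.\ local domain $A$ over $\cO(Y)$ and a prime ideal
${\mathfrak q}$ of $A$, the square
\begin{equation}
\begin{CD}
\cK(A)@>>>\cK(A/{\mathfrak q})\\
@VVV@VVV\\
\cK(A_{\mathfrak q})@>>>\cK(\Frac(A/{\mathfrak q}))
\end{CD}
\label{eqexc}
\end{equation}
is cartesian.

{\rm 3.}
Every irreducible closed subset of $Y$ has a dense open subset $U$ such
that $\Phi(A)=0$ whenever $\Spec A$ maps into $U$.
\end{pr}

\begin{proof}
Call a functor {\em good} if it has these three properties. Good
functors are stable under shifts, fibers, retracts and homotopy
invariants of a finite group.

First, let $X\to Y$ be smooth and let $D\subset X$ be closed and finite
over $Y$. Let $\cG'$ be a constructible complex on $X$, lisse outside
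$D$. We show that $R\mapsto R\Gamma_{D_R}(X_R,\cG')$ is good. Property 1
is standard. If $B$ is an a.i.c.\ domain and $\eta$ is the inclusion of
the generic fiber of $X_B$, then
\begin{equation}
\cG'\to R\eta_*\eta^*\cG'
\label{eqeta}
\end{equation}
is an isomorphism wherever $X\to Y$ is universally locally acyclic. Indeed,
the stalks of the target are the cohomology of Milnor fibers. So
property 3 follows from generic universal local acyclicity
\cite[Th\'eor\`eme 2.13]{De}.

For property 2, let $X^h$ be the disjoint union of the strict
localizations of $X_A$ at the closed points of $D_A$, and put
$U=X^h\setminus D_A$. On $A$-algebras, our functor is the fiber of
$R\Gamma(X^h_R,\cG')\to R\Gamma(U_R,\cG')$. For $R\Gamma(U_R,\cG')$, the
vertical arrows of (\ref{eqexc}) are isomorphisms by (\ref{eqeta}). For
$R\Gamma(X^h_R,\cG')$, the horizontal arrows are isomorphisms. The upper
one is the identity on stalks. The lower one compares Milnor tubes with
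Milnor fibers. It is an isomorphism because nearby cycles commute with
arbitrary base change when universal local acyclicity holds outside a
subscheme quasi-finite over the base \cite[Proposition 6.1]{Or},
\cite[Proposition 2.8]{CC}. Thus both squares are cartesian, and so is
their fiber.

We turn to $\cK$. Replacing $\cO(Y)$ by $\cO(Y)^{1/p^m}$, we may assume
$g_0\in\cO(Y)$. Let $r\geqq1$ be prime to $p$ and let $P(R)$ be the
$\pi$-adic completion of $\bW(R)[g^{1/rp^\infty}]$. It is flat over $O$.
Put $B=R[\tau]_{\rm perf}$ and $\delta=g_0-\tau^r$. Then $P(R)$ is the
completion of $\bW(B)/(g-[\tau]^r)$. Write
$g-[\tau]^r=[\delta]+\pi\varepsilon'$. The element $\varepsilon'$ maps
to $\varepsilon$ in $\bW(B/\delta)$. Hence it is a unit in
$P(R)/\pi=B/\delta$, and so in $P(R)$. Thus $\varpi=[\delta^{1/p}]$ is a
non-zero divisor with $(\varpi^p)=(\pi)$, and the Frobenius
$P(R)/\varpi\to P(R)/\varpi^p$ is the bijection
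$B/\delta^{1/p}\to B/\delta$. By \cite[Lemma 3.10]{BMS}, the ring $P(R)$
is perfectoid. Its tilt is the $\delta$-adic completion of $B$.

So $P$ satisfies the assumption of Lemma \ref{lmtilt} with
$X=Y\times\bA^1$. The completed quotient $P_0(R)$ of $P(R)$ by the roots
of $g$ is perfectoid as well \cite[Proposition 2.1.11]{CS}. It satisfies
the assumption with $X=Y$ and $\delta=g_0$.

By d\'evissage, it suffices to treat three cases. If $\cG$ is supported
on $T_k$, then $\cK$ is of the form treated first, with $X=D=Y$. If
$\cG$ is the extension by zero of a lisse sheaf on $\Delta$, we apply
Theorem \ref{thmknown}.1 and Lemma \ref{lmtilt} to $P_0$.

Finally, let $\cG$ be the extension by zero of a lisse sheaf on
$T_K\setminus\Delta$. By Abhyankar's lemma, for suitable $r$ and $m$ its
pull-back extends to a lisse sheaf $\cL$ on $T[g^{1/rp^m}]_K$. Then
$\cK'(R)=R\Gamma_{V(\pi)}(\bW(R)[g^{1/rp^\infty}],\cG)$ is the fiber of
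\[
R\Gamma_{V(\pi)}(P(R),j_!\cL)\to R\Gamma_{V(\pi)}(P_0(R),j_!\cL),
\]
and so is good. Its homotopy invariants under $\mu_r\subset O^\times$
are $R\Gamma_{V(\pi)}(\bW(R),q_*q^*\cG)$, where
$q\colon T[g^{1/p^\infty}]\to T$. The traces divided by the degrees
define a retraction of $\cG\to q_*q^*\cG$. Hence $\cK$ is good.
\end{proof}

In the rest of this section the family is admissible. The square
(\ref{eqexc}) gives a distinguished triangle
\begin{equation}
\Phi(A/{\mathfrak q})\to\Phi(A)\to\Phi(A_{\mathfrak q})\to.
\label{eqtri}
\end{equation}
For a closed point $u\in Y$, let $R_u$ be the henselization of
$\cO_{Y,u}$ and let $A_u$ be an absolute integral closure of $R_u$. It
is a localization of an absolute integral closure of $\cO(Y)$.

\begin{df}\label{dfac}
The family is {\em acyclic at $u$} if $\Phi(A_u/{\mathfrak p})=0$ for
every prime ideal ${\mathfrak p}$. It is {\em acyclic off $u$} if
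$\Phi((A_u/{\mathfrak p})_{\mathfrak q})=0$ for all prime ideals
${\mathfrak p}\subset{\mathfrak q}$ with ${\mathfrak q}$ not maximal.
\end{df}

\begin{lm}\label{lmcurve}
{\rm 1.}
The family is acyclic at $u$ if and only if, for every irreducible curve
in $Y$ through $u$, its pull-back to the normalization is acyclic at the
points above $u$.

{\rm 2.}
The family is acyclic off $u$ if it is acyclic at $u$, or if it is
acyclic at all the closed points $u'\neq u$ of a neighborhood of $u$.
\end{lm}

\begin{proof}
1. The condition on curves says that $\Phi(A_u/{\mathfrak q})=0$
whenever $\dim A_u/{\mathfrak q}=1$. Assume this, and let
${\mathfrak p}$ be a non-maximal prime. Apply Proposition \ref{prK}.3 to
the closure of its image in $Y$. We can choose
${\mathfrak q}\supset{\mathfrak p}$ with $\dim A_u/{\mathfrak q}=1$
lying above $U$. Then (\ref{eqtri}) for $A_u/{\mathfrak p}$ gives
$\Phi(A_u/{\mathfrak p})=0$.

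2. By (\ref{eqtri}), acyclicity at $u'$ implies that $\Phi$ vanishes on
every localization of every $A_{u'}/{\mathfrak p}$. This proves the first
case. In the second case, each ring $(A_u/{\mathfrak p})_{\mathfrak q}$
in question is of this form for some $u'\neq u$ in the neighborhood, by
the going-up theorem.
\end{proof}

For a ring $B$ integral over $R_u$, let $Z_B\subset\Spec B$ be the
inverse image of the closed point and let $U_B$ be its complement. Put
\[
\Theta(B)=R\Gamma_{Z_B}(\bW(B),\cG),\qquad
\widetilde\Theta(B)=\fib(\Theta(B)\to\Theta(B\otimes_{R_u}k)).
\]
By Theorem \ref{thmknown}.1, $\Theta(B)$ is the fiber of
$\cK(B)\to\cK(U_B)$, where $\cK$ is regarded as a Zariski sheaf. The next
proposition is where the Zariski-Nagata theorem enters.

\begin{pr}\label{prZN}
Assume that the family is acyclic at $u$, or that it is acyclic off $u$
and $\dim Y\geqq2$. Put $A=A_u$.

{\rm 1.}
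For every non-maximal prime ${\mathfrak p}$ of $A$, we have isomorphisms
$\Theta(A)\to\Theta(A/{\mathfrak p})\to\Phi(A/{\mathfrak p})$.

{\rm 2.}
Put $M^j=H^j\widetilde\Theta(A)$. There is a spectral sequence with
constant coefficients
\begin{equation}
E_2^{i,j}=H^i(U_B,M^j)\Rightarrow H^{i+j}\widetilde\Theta(B),
\label{eqss}
\end{equation}
functorial in $B$.

{\rm 3.}
Let $B_0$ be a regular local ring finite over $R_u$, let $s$ be a member
of a regular system of parameters of $B_0$, and put
$B=B_0[s^{1/\ell^\infty}]$. For an absolute integral closure $B^+$ of
$B$, the morphism $\Theta(B)\to\Theta(B^+)$ is an isomorphism.
\end{pr}

\begin{proof}
1. Let $A'$ be an integral quotient of $A$ that is not a field. By
acyclicity off $u$, the Zariski sheaf $\cK$ is constant on the
irreducible space $U_{A'}$. Hence $\cK(U_{A'})\to\cK(A'_{\mathfrak q})$
is an isomorphism for every ${\mathfrak q}\in U_{A'}$. The assertion
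follows from this and (\ref{eqexc}).

2. The Galois group ${\rm Aut}(A/R_u)$ acts on $M^j$ with open
stabilizers. We show that the action is trivial. If the family is
acyclic at $u$, then $\widetilde\Theta(A)=\Theta(k)[-1]$ by 1, unless
$Y$ is a point, and this is clear. Assume $\dim Y\geqq2$. The inertia
group of a prime ${\mathfrak p}$ of height one acts trivially on
$A/{\mathfrak p}$, hence on $M^j$ by 1. By the Zariski-Nagata theorem,
these inertia groups generate the Galois group topologically.

Endow the category of finite $R_u$-schemes with the topology of finite
surjective families. By Proposition \ref{prK}.1, $\widetilde\Theta$ is a
sheaf of complexes on this site, bounded below. Let ${\cal M}^j$ be its
cohomology sheaves. The a.i.c.\ domains $A'$ integral over $R_u$ form a
conservative family of points, and the stalk of ${\cal M}^j$ at $A'$ is
$H^j\widetilde\Theta(A')$. It vanishes if $A'$ is a field. Otherwise, any
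$R_u$-morphism $A\to A'$ is surjective and identifies the stalk with
$M^j$ by 1. Two such morphisms differ by an automorphism of $A$, so the
identification is canonical.

A section of ${\cal M}^j$ over $\Spec B$ therefore assigns an element of
$M^j$ to each point of $U_B$, and this element is unchanged under
specialization. We obtain a morphism from ${\cal M}^j$ to the sheaf
$B\mapsto H^0(U_B,M^j)$, bijective on stalks. On the other hand,
$B\mapsto R\Gamma_{\text{\'et}}(U_B,M^j)$ is a sheaf of complexes on the
same site. It has no higher cohomology sheaves, because an irreducible
scheme with strictly henselian local rings has no higher cohomology with
constant coefficients. Thus the cohomology of ${\cal M}^j$ over
$\Spec B$ is $H^*(U_B,M^j)$. This gives (\ref{eqss}) for $B$ finite, and
in general by passing to the limit.

3. We have $R\Gamma(U_B,\Lambda)=\Lambda$, since the transition morphisms
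multiply the local fundamental class by $\ell$. Also
$R\Gamma(U_{B^+},\Lambda)=\Lambda$. So the assertion follows from 2.
\end{proof}

\section{Acyclicity and transversality}\label{sac}

We compare acyclicity of families with transversality to $SS\cG$. We
keep the notation of Section \ref{sW}. For
$\xi=c_0\pi+\sum c_i(t_i-[t_i(y)])$ and $\beta\in O^N$, put
$\langle\xi,\beta\rangle=\sum c_i\beta_i\in k$.

\begin{lm}\label{lmthick}
Let $\rho$ be a family over a curve $V$. Let $s$ be a local parameter at
a closed point $v\in V$ and put $a=\rho_v$. Let $\beta\in O^N$ satisfy
$\langle\xi,\beta\rangle\neq0$ for every non-zero
$\xi\in a^\perp\cap SS\cG$. Let $E$ be the strict localization of
$\bW(\cO_{V,v}[s^{1/\ell^\infty}])[z]$ at the point $x$ of the closed
fiber defined by $v$ and $z=0$. Map $\Spec E$ to $T$ by
$t\mapsto\rho^*t+z\beta$. Then $R\Gamma_x(E,\cG)=0$.
\end{lm}

\begin{proof}
Here and below, morphisms from strict localizations to $\bA^N_S$ are
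lifted uniquely to $T$. We may assume that $s\colon V\to\bA^1$ is
\'etale and vanishes only at $v$. By Theorem \ref{thmknown}.1,
$H^*_x(E,\cG)$ is the colimit of the groups
$H^*_x(\bW(\cO(V)[s^{1/\ell^i}])[z],\cG)$. Each $V[s^{1/\ell^i}]$ is
again a smooth curve. So it suffices to show that every class for $i=0$
vanishes for $i=1$.

We approximate $E'=\bW(\cO(V))[z]$ by smooth $O$-algebras, using
dilatations as in N\'eron's smoothening. Lift $\cO(V)$ to an \'etale
$O[s]$-algebra $C$. Then $\bW(\cO(V))$ is the completion of
$C[s^{1/p^\infty}]$. For $m\geqq2$, choose an increasing sequence of
rings $C_m=C[s_m]$, where $s_m$ is a $p$-power root of $s$, and elements
$t^{(m)}\in C_m^N$ congruent to $\rho^*t$ modulo $\pi^m$. Put
$E_m=C_m[z,b_1,\ldots,b_N]$, and define $E_m\to E'$ and
$E_m\to E_{m+1}$ by
\[
b\mapsto\frac{\rho^*t-t^{(m)}}{\pi^m},\qquad
b\mapsto\frac{t^{(m+1)}-t^{(m)}}{\pi^m}+\pi b .
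\]
Map $\Spec E_m$ to $\bA^N_S$ by $t\mapsto t^{(m)}+\pi^mb+z\beta$. All
these morphisms are compatible. The morphism $\varinjlim E_m\to E'$ of
flat $O$-algebras is bijective modulo $\pi$, hence modulo every power of
$\pi$. Let $x_m$ be the image of $x$ and put $Z_m=V(\pi,s_m,z)$. Then
Theorem \ref{thmknown}.1 gives
\[
H^*_x(E',\cG)=\varinjlim_m H^*_{Z_m}((\Spec E_m)_{(x_m)},\cG).
\]

Both $E_m$ and $E_m[s_m^{1/\ell}]$ are smooth over $O$. Each has a
section through the marked point whose image in $T$ is congruent to $a$
modulo $\pi^2$, and the vector $\partial/\partial z$ maps to $\beta$.
Hence the kernels on cotangent spaces are contained in
$\{\xi\in a^\perp\mid\langle\xi,\beta\rangle=0\}$. By the assumption on
$\beta$, both morphisms to $T$ are $SS\cG$-transversal, and so
$\cG$-transversal, on \'etale neighborhoods of the marked points. By
(\ref{eqc}), the Kummer covering between them is $\cG$-transversal too.
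By Lemma \ref{lmKum}.1, every class on $E_m$ vanishes on
$E_m[s_m^{1/\ell}]$. This ring maps to $\bW(\cO(V)[s^{1/\ell}])[z]$, and
the assertion follows.
\end{proof}

\begin{pr}\label{prac}
{\rm 1.}
An admissible family is acyclic at $u$ if $\bar\rho_u\notin Z(\cG)$.

{\rm 2.}
Let $\Omega\subset J(T)$ be an open set of classes of admissible
sections. Assume that every admissible family is acyclic at each $u$
with $\bar\rho_u\in\Omega$. Then $\Omega\cap Z(\cG)=\varnothing$.
\end{pr}

\begin{proof}
1. By Lemma \ref{lmcurve}.1, we may assume that $Y$ is a curve. Then
$\Phi(A_u)=\Theta(A_u)$ is the colimit of the $\Theta(B)$, where $B$ runs
through the normalizations of $R_u$ in finite extensions. Each $B$ is the
henselization of a smooth curve at a point. Let $s$ be a uniformizer of
$B$. Lemma \ref{lmthick} applies with $\beta=0$. Then $\cG$ is constant in
the direction of $z$, and the lemma says that
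$\Theta(B[s^{1/\ell^\infty}])(-1)[-2]=0$. As $B[s^{1/\ell^\infty}]$
embeds in $A_u$, the colimit vanishes.

2. Let $h\colon W\to T$ be a morphism with $W$ smooth over $S$. Let
$\sigma$ be a section of $W$ through a point $w$ with
$\overline{h\sigma}\in\Omega$. We first show that
\begin{equation}
R\Gamma_w(c_{h^*\cG,\sigma})\ \text{ is an isomorphism.}
\label{eqsig}
\end{equation}
Shrinking $W$, choose \'etale coordinates $s_1,\ldots,s_d$ vanishing on
$\sigma$. The completion of
$\cO(W)[s_1^{1/p^\infty},\ldots,s_d^{1/p^\infty}]$ is $\bW(\cO(W_k))$. So
$h$ defines a family over $W_k$ whose section at $w$ is $h\sigma$. We may
assume that all its sections lie above $\Omega$. Put
$W_i=V(s_1,\ldots,s_{i-1})$. By Proposition \ref{prZN}.1 and 3 and by
Theorem \ref{thmknown}.1, we have
\[
R\Gamma_w(W_i[s_i^{1/\ell^\infty}]
[s_i^{1/p^\infty},\ldots,s_d^{1/p^\infty}],\cG)=0 .
\]
By the normalized trace, $R\Gamma_w(W_i[s_i^{1/\ell^\infty}],\cG)$ is a
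direct summand of this complex, and so vanishes. Lemma \ref{lmKum}.2
applies to each immersion $W_{i+1}\to W_i$, and (\ref{eqsig}) follows by
(\ref{eqc}).

We apply (\ref{eqsig}) both to $(W,\sigma)$ and to $(T,h\sigma)$. By
(\ref{eqc}), $R\Gamma_w(c_{\cG,h})$ is an isomorphism. The same holds at
every closed point of $W_k$, since the family provides a section through
each of them whose image lies above $\Omega$.

The morphism $c_{\cG,h}$ is also an isomorphism on the generic fiber
near $w$. This is clear outside $h^{-1}(\Delta)$. If $h^*g$ vanishes at
$w$, then $h^*g\notin{\mathfrak m}_w^2$ by admissibility. So, after
shrinking $W$, the morphism $gh\colon W_K\to\bA^1_K$ is smooth along
$h^{-1}(\Delta)$, as $g$ is along $\Delta$. By Abhyankar's lemma, \'etale
locally along $\Delta$ the complex $\cG$ is an iterated extension of
pull-backs by $g$ of complexes on $\bA^1_K$. For these the assertion
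follows from (\ref{eqc}).

Thus the cone of $c_{\cG,h}$ is a constructible complex supported on
$W_k$, with no local cohomology at any closed point. Looking at a general
point of its support, we see that it is zero. Hence $h$ is
$\cG$-transversal near $w$.

Now let $h\colon W\to T$ be any morphism with $W$ regular, and assume
$\Ker_w(h)\subset a^\perp$ for some $\bar a\in\Omega$ through $h(w)$.
Since $\pi\notin a^\perp$, the scheme $W$ is smooth over $S$ at $w$. The
linear form $T^*_{h(w)}T\to\pi O/\pi^2O$ defined by $a$ extends to
$T^*_wW$. So there is a section $\sigma$ through $w$ with
$\overline{h\sigma}=\bar a$, and $h$ is $\cG$-transversal near $w$. By
Theorem \ref{thmOT}.1, $SS\cG$ does not meet the open set of Lemma
\ref{lmJ}.2.
\end{proof}

The following is the local form of the purity theorem.

\begin{thm}\label{thmloc}
Assume that $T$ is open in $\bA^N_S$. Let $\Omega\subset J(T)$ be an open
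set of classes of admissible sections satisfying the following
conditions:

{\rm (1)} $\Omega\cap Z(\cG)$ has codimension at least $2$ in $J(T)$.

{\rm (2)} For every $\bar a\in\Omega$, the set $a^\perp\cap SS\cG$
contains only finitely many lines.

\noindent
Then $\Omega\cap Z(\cG)=\varnothing$.
\end{thm}

\begin{proof}
Let $\rho$ be a family over a curve $V$ all of whose sections lie above
$\Omega$, and let $v\in V$ be a closed point. By Proposition \ref{prac}.2
and Lemma \ref{lmcurve}.1, it suffices to show that $\rho$ is acyclic
at $v$.

For $\beta\in O^N$, the formula $t\mapsto\rho^*t+[z]\beta$ defines a
family $\rho'$ over a neighborhood $Y\subset V\times\bA^1$ of $u=(v,0)$,
with all its sections above $\Omega$. By (1), the triples
$(v',z,\beta\bmod\pi^2)$ with $z\neq0$ such that $\rho_{v'}+[z]\beta$
lies above $\Omega\cap Z(\cG)$ form a set of dimension at most
$2+(2N-2)=2N$. Hence, for general $\beta$, only finitely many points of
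$Y$ with $z\neq0$ map to $Z(\cG)$. We remove them from $Y$. By (2), a
general $\beta$ also satisfies the assumption of Lemma \ref{lmthick}.

We show that $\rho$ is acyclic at $v$ provided that $\rho'$ is acyclic
off $u$. Let $s$ be a local parameter at $v$, put
$B=R_u[s^{1/\ell^\infty}]\subset A_u$, and let ${\mathfrak p}$ be a prime
of $A_u$ of height one containing $z$. By Proposition \ref{prZN}, the
composition
\begin{equation}
\Theta(B)\to\Theta(B/zB)\to\Theta(A_u/{\mathfrak p})
=\Phi(A_u/{\mathfrak p})
\label{eqres}
\end{equation}
is an isomorphism. With $E$ as in Lemma \ref{lmthick}, Theorem
\ref{thmknown}.1 identifies the first arrow with the restriction
\[
R\Gamma_x(E[z^{1/p^\infty}],\cG)\to R\Gamma_x(E/zE,\cG).
\]
Let $q\colon\Spec E[z^{1/p^\infty}]\to\Spec E$ be the projection. The
normalized trace $q_*q^*\cG\to\cG$ is a retraction of the adjunction
morphism, and the latter is an isomorphism over $z=0$. Hence the
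restriction factors through $R\Gamma_x(E,\cG)$, which is zero by Lemma
\ref{lmthick}. Thus (\ref{eqres}) is zero and
$\Phi(A_u/{\mathfrak p})=0$. This says that $\rho$ is acyclic at $v$.

It remains to show that $\rho'$ is acyclic off $u$. By Proposition
\ref{prac}.1, it is acyclic at the closed points with $z\neq0$. By Lemma
\ref{lmcurve}.2, it suffices to show that it is acyclic at $(v',0)$ for
all but finitely many $v'$.

If $\bar\rho_{v'}\notin Z(\cG)$ for general $v'$, this follows again from
Proposition \ref{prac}.1. So the required acyclicity holds for every
family over a curve whose general member is transversal. Now let $\rho$
be arbitrary, and test acyclicity at $(v',0)$ on curves by Lemma
\ref{lmcurve}.1. Every curve in $Y$ other than $z=0$ falls under the case
just proved. On the curve $z=0$, acyclicity holds at all but finitely
many points by Proposition \ref{prK}.3.
\end{proof}

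\section{Swan conductor}\label{sSw}

We compute the vanishing cycles of $\cG=j_!\cL$ for a lisse sheaf $\cL$
on $T_K$. We take $g=\pi$, so every family is admissible.

Let $\rho$ be a family over $Y$. For an algebraically closed field $F$
over $\cO(Y)$, the field $K_F=\bW(F)[1/\pi]$ is a complete discrete
valuation field with residue field $F$. The sheaf $\cL$ defines a
representation $\cL_F$ of its Galois group. The Swan conductor
$\sw\cL_F$ depends only on the point $y\in Y$ below $F$, and we denote it
by $\sw(y)$.

\begin{pr}\label{prSw}
Let $A$ be an a.i.c.\ local domain over $\cO(Y)$ with fraction field $F$
and residue field $F_0$. Then $\Phi(A)$ is concentrated in degree $2$,
and
\[
\dim H^2\Phi(A)=\sw\cL_F-\sw\cL_{F_0}.
\]
\end{pr}

\begin{proof}
Since $k$ is algebraically closed, the maximal pro-$p$ quotient of the
Galois group of $K$ is free, and it has infinite rank \cite{Se}. Choose a
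Galois extension of $K$ with group $\bZ_p^2$. It is totally ramified. Let
$\Xi\simeq({\mathbf Q}_p/\bZ_p)^2$ be the group of its characters with
values in an algebraic closure of $\Lambda$. We extend the coefficients
when necessary. For $\chi\in\Xi$, let $\Phi_\chi$ be the complex
$\Phi(A)$ for $\cL\otimes\chi$, and put
\[
\varphi(\chi)=\dim H^2\Phi_\chi,\qquad
d(\chi)=\sw(\cL_F\otimes\chi)-\sw(\cL_{F_0}\otimes\chi).
\]
We call a subgroup of $\Xi$ isomorphic to ${\mathbf Q}_p/\bZ_p$ a
{\em line}. We first show that, for every line $H$ and every
$\chi_0\in\Xi$,
\begin{equation}
\sum_{\chi\in\chi_0H}\varphi(\chi)=\sum_{\chi\in\chi_0H}d(\chi).
\label{eqline}
\end{equation}

Replacing $\cL$ by $\cL\otimes\chi_0$, we may assume $\chi_0=1$. Let
$K_\infty=\bigcup K_m$ be the $\bZ_p$-extension corresponding to $H$, and
let $k((\tau))$ be its field of norms \cite{Wi}. The completion $P(R)$ of
$\bW(R)\otimes_O\cO_{K_\infty}$ is perfectoid, and its tilt is the
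$\tau$-adic completion of $R[\tau]_{\rm perf}$. Lemma \ref{lmtilt} gives
a smooth relative curve $X\to Y$ with a section $D$, and a lisse sheaf
$\cL^\flat$ on $X\setminus D$. The direct image of $\cL$ from $K_\infty$
is $\bigoplus_{\chi\in H}\cL\otimes\chi$. The cone of (\ref{eqeta}) is
supported on the strictly local scheme $D_A$. Hence we obtain
\[
\bigoplus_{\chi\in H}\Phi_\chi\simeq\Psi[-1],
\]
where $\Psi$ is the cohomology of $j_!\cL^\flat$ on the Milnor fiber over
$F$ at the closed point of $D_A$.

By Deligne's theorem \cite[Th\'eor\`eme 5.1.1]{La}, $\Psi$ is concentrated
in degree $1$. Its dimension is the Swan conductor of $\cL^\flat$ on
$F((\tau))$ minus that on $F_0((\tau))$. The theorem is stated over a
trait, and the general case follows by base change
\cite[Proposition 2.8]{CC}. In particular, every $\Phi_\chi$ is
concentrated in degree $2$ and is finite dimensional.

By \cite[Section 3.3]{Wi}, the conductor of $\cL^\flat$ on $F((\tau))$
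equals that of $\cL_F$ on $K_FK_m$ for large $m$. By the induction
formula for conductors, the latter is
\[
\sum_{\chi\in H,\ \chi^{p^m}=1}
\bigl(\sw(\cL_F\otimes\chi)-{\rm rank}\,\cL\cdot\sw\chi\bigr).
\]
The same holds for $F_0$. Taking the difference gives (\ref{eqline}).

We now separate the terms. By Sen's theorem \cite{Sen}, the upper
ramification subgroups of our $\bZ_p^2$-extension are open. So only
finitely many $\chi$ have conductor below a given bound. If $\sw\chi$
exceeds all the slopes of $\cL_F$ and $\cL_{F_0}$, then $d(\chi)=0$.
Hence $d$ vanishes outside the $p^m$-torsion subgroup $\Xi_m$ for some
$m\geqq1$.

Let $\chi_0\notin\Xi_m$, and choose a line $H$ not containing
$\chi_0^{p^m}$. Then $\chi_0H$ does not meet $\Xi_m$. Since
$\varphi\geqq0$, the equality (\ref{eqline}) gives $\varphi(\chi_0)=0$.

Thus $\varphi-d$ is a function on $\Xi_m\simeq(\bZ/p^m\bZ)^2$. By
(\ref{eqline}), its sum over every coset of every cyclic subgroup of order
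$p^m$ is zero. Every complex character of $(\bZ/p^m\bZ)^2$ is trivial on
such a subgroup. Hence the Fourier transform of $\varphi-d$ vanishes, and
$\varphi=d$. Taking $\chi=1$ gives the formula.
\end{proof}

\begin{cor}\label{corSw}
Let $\eta$ be the generic point of $Y$.

{\rm 1.}
The function $\sw$ on $Y$ is constructible and lower semi-continuous. The
family is acyclic at a closed point $u$ if and only if
$\sw(u)=\sw(\eta)$.

{\rm 2.}
Every irreducible component of $\{y\in Y\mid\sw(y)<\sw(\eta)\}$ has
codimension $1$.
\end{cor}

\begin{proof}
1. By Proposition \ref{prSw}, the function $\sw$ does not increase under
specialization, and it is unchanged exactly when the corresponding $\Phi$
vanishes. It is constructible by Proposition \ref{prK}.3.

2. Suppose that some component has codimension at least $2$. Cutting by a
general smooth surface through a general closed point $u$ of it, we may
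assume that $\dim Y=2$ and that $\sw$ drops only at $u$. Then the family
is acyclic off $u$. By Propositions \ref{prZN}.1 and \ref{prSw}, the
complex $\Theta(A_u)=\Phi(A_u)$ is concentrated in degree $2$ and is not
zero.

The complex $\Theta(k)=R\Gamma(K,\rho_u^*\cL)[-1]$ lies in degrees
$\geqq1$. So $M^j=0$ for $j<2$ in (\ref{eqss}). We have
$H^0(U_{R_u},\Lambda)=\Lambda$ and $H^i(U_{R_u},\Lambda)=0$ for $i=1,2$.
Hence $\widetilde\Theta(R_u)\to\widetilde\Theta(A_u)$ is an isomorphism
in degrees $\leqq3$, and $H^2\Theta(R_u)=H^2\Theta(A_u)\neq0$.

On the other hand, in the notation of the preceding proof,
$H^2\Theta(R_u)$ is a direct summand of $H^2_x(X,j_!\cL^\flat)$, where
$x\in D$ is the point above $u$. Here $X$ is a smooth threefold and $j$
is affine, so $j_!\cL^\flat[3]$ is perverse. Hence this group is zero,
which is a contradiction.
\end{proof}

\begin{thm}\label{thmDL}
Let $T$ be a smooth scheme over $S$ with irreducible closed fiber, and let
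$\cL$ be a lisse sheaf on $T_K$.

{\rm 1.}
The Swan conductors $\sw a^*\cL$ for $a\in T(O)$ have a maximum $\sw\cL$.

{\rm 2.}
For $a\in T(O)$, the following conditions are equivalent:

{\rm (1)} $\sw a^*\cL=\sw\cL$.

{\rm (2)} The section $a$ is $SS(j_!\cL)$-transversal.

{\rm 3.}
The sections not satisfying these conditions form the inverse image of a
closed subset of $J(T)=T(O/\pi^2)$, which is empty or of pure
codimension $1$.
\end{thm}

\begin{proof}
Suppose that the theorem holds on the members of an open covering of
$T_k$ in $T$. Then the maxima agree, since $J(T)$ is irreducible and each
is attained above a dense open subset. So we may assume that $T$ is affine
and \'etale over $\bA^N_S$. Put $\cG=j_!\cL$ and $J=T_k\times\bA^N$.

For $b\in O^N$, consider the family over $J\times\bA^1$ whose section at
$(y,v,z)$ passes through $y$ and is given by
\[
t=[t(y)]+\pi[v]+\pi^2[z]b .
\]
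Every section of $T$ occurs in one of these families. By Proposition
\ref{prac}.1 and Corollary \ref{corSw}.1, the conductor takes its generic
value outside $Z(\cG)\times\bA^1$. Recall that $Z(\cG)\neq J$. By
Corollary \ref{corSw}.2, the set where the conductor drops is therefore
$Z\times\bA^1$, where $Z$ is a union of components of $Z(\cG)$ of
codimension $1$. Restricting to $z=0$, we see that $Z$ and the generic
value do not depend on $b$.

This proves 1, and shows that (1) is equivalent to $\bar a\notin Z$. By
Corollary \ref{corSw}.1, every family is then acyclic at the points whose
section lies above $J\setminus Z$. Proposition \ref{prac}.2 gives
$Z(\cG)\subset Z$. Hence $Z=Z(\cG)$, and 2 and 3 follow.
\end{proof}

\section{Purity}\label{spure}

We reduce the main theorem to Theorem \ref{thmloc} by the Radon
transform. The Legendre transform outside $\lpi$ and the use of the cubic
Veronese embedding are taken from \cite{OT}, which follows \cite{Be}. We
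include the proof of the compatibility that we need.

Let $P'=\bP^N_S$ with $N\geqq2$, let $P^\vee$ be its dual, and let
$Q\subset P'\times_SP^\vee$ be the incidence scheme, with projections $q$
and $q^\vee$. The Radon transform is ${\cal R}=Rq^\vee_*q^*$.

The pairs of covectors $(\xi,\xi^\vee)$ with $q^*\xi=q^{\vee*}\xi^\vee$
form a vector bundle of rank $2$ on $Q_k$. It contains the line spanned by
$(\pi,\pi)$. The complement of this line maps homeomorphically onto
$FT^*P'\setminus\lpi$. Indeed, this map is a base change of the relative
Frobenius of $Q_k=\bP(T^*P'_k)$ over $P'_k$. The same holds for $P^\vee$.
We obtain a homeomorphism
\[
L\colon FT^*P'\setminus\lpi\to FT^*P^\vee\setminus\lpi .
\]
A section $a$ of $P^\vee$ corresponds to a hyperplane
$H_a=Q\times_{P^\vee}S$, smooth over $S$. From the definition, $L$ maps
the set of non-zero conormal covectors of $H_a$ onto
$a^\perp\setminus\{0\}$.

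\begin{lm}\label{lmRad}
For a constructible complex $\cF$ on $P'$, we have
$SS({\cal R}\cF)\setminus\lpi=L(SS\cF\setminus\lpi)$.
\end{lm}

\begin{proof}
The inclusion $\subset$ follows from
$SS({\cal R}\cF)\subset q^\vee_\circ q^\circ SS\cF$. Let ${\cal R}^\vee$
be the dual transform. The fibers of $Q\times_{P^\vee}Q\to P'\times_SP'$
are $\bP^{N-1}$ over the diagonal and $\bP^{N-2}$ elsewhere. Hence
$\cF(1-N)[2-2N]$ is the cone of a morphism to ${\cal R}^\vee{\cal R}\cF$
from the pull-back of a complex on $S$. The singular support of such a
pull-back lies in $\lpi$. So the inclusion for ${\cal R}^\vee$ gives the
opposite inclusion.
\end{proof}

\begin{thm}\label{thmpure}
Let $X$ be a regular scheme of finite type over $S$ of dimension $n$, and
let $\cF$ be a constructible complex on $X$.

{\rm 1.}
Every irreducible component of $SS\cF$ not contained in $\Hor\cF$ has
dimension $n$. Thus $SS\cF\cup\Hor\cF$ is empty or of pure dimension $n$.

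{\rm 2.}
Assume that $X$ is smooth over $S$ and that $\cF$ is lisse on $X_K$. Then
every irreducible component of $SS\cF$ has dimension $n$ or is an
irreducible component of the zero section.
\end{thm}

\begin{proof}
By Theorem \ref{thmOT}.2, it suffices to exclude a component $C$ of
dimension $<n$ other than those allowed in the statement.

We begin with reductions for 2. Suppose that $C$ lies in the zero section.
Near a general point of $C$, every morphism is then $SS\cF$-transversal,
so $\cF$ is lisse there \cite[Corollary 1.2.5]{MS}. Hence $C$ is a
component of the zero section. Otherwise, granting 1, we may assume that
$C\subset\Hor\cF\subset\lpi$. We may also assume that the relative
dimension of $X$ is even. Indeed, for the projection
${\rm pr}\colon X\times\bA^1\to X$ we have
$SS({\rm pr}^*\cF)={\rm pr}^\circ SS\cF$. The inclusion $\supset$ follows
from Theorem \ref{thmOT}.1 applied to the morphisms $h\times{\rm id}$.

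In both cases we may assume that $X$ is affine. We embed it as a closed
subscheme of $\bA^m_S$ and extend $\cF$ by zero to $P=\bP^m_S$. By Theorem
\ref{thmOT}.1 and 3, we are reduced to the following situation. The
complex $\cF$ is defined on $P$, and $C$ is a component of $SS\cF$ of
dimension $\leqq m$. There is a closed point $(x,\xi)\in C$ lying on no
other component, and one of the following conditions holds:

(a) $\xi\notin\Hor\cF$.

(b) Near $x$, the complex $\cF|_{P_K}$ is the direct image of a non-zero
lisse complex on $X_K$, where $X\subset P$ is smooth over $S$ of even
relative dimension. The image of $\xi$ in $T^*_xX$ is $\pi$.

\smallskip
We choose a cubic hypersurface with conormal $\xi$ at $x$. Let $M$ be the
module of cubic forms on $P$ modulo $\pi^2$. We regard $M$ and its
submodules as perfect affine spaces, of dimension equal to their length.
For a closed point $x'\neq x$ of $P_k$, the evaluation
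\[
M\to\cO_{P,x}/{\mathfrak m}_x^2\times\cO_{P,x'}/{\mathfrak m}_{x'}^2,
\]
defined by local trivializations of $\cO(3)$, is surjective. To see this,
take coordinates in which $x$ and $x'$ are the reductions of two
coordinate points.

Let $M_\xi\subset M$ be the set of forms with class $\xi$ at $x$. It is
irreducible. Prescribing the class at $x'$ imposes $m+2$ conditions on
$M_\xi$, whereas $\dim(SS\cF\cup\Hor\cF)\leqq m+1$. Hence a general
$f\in M_\xi$ is non-zero modulo $\pi$ and has the following property:
\begin{equation}
\parbox{0.8\textwidth}{at no zero $x'\neq x$ of $f$ in $P_k$ does the
class of $f$ in $T^*_{x'}P$ lie in $SS\cF\cup\Hor\cF$.}
\label{eqgen}
\end{equation}
In case (b), the restriction $f|_{X_k}$ has a critical point at $x$. For
general $f$ its Hessian is non-degenerate, since $\dim X_k$ is even. We
lift $f$ to a cubic form over $O$.

Let $\nu\colon P\to P'=\bP^N_S$ be the cubic Veronese embedding and put
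$\cG={\cal R}\nu_*\cF$. The form $f$ defines a section $a$ of $P^\vee$,
passing through a point $y$. By Theorem \ref{thmOT}.3, Lemma \ref{lmRad}
and (\ref{eqgen}), the set $a^\perp\cap SS\cG$ consists of exactly one
line. This line lies on only one component of $SS\cG$, namely the closure
of $L(\nu_\circ C\setminus\lpi)$. That component has dimension
$\dim C+N-m\leqq N$. By Lemma \ref{lmJ}.1, we have $\bar a\in Z(\cG)$, and
conditions (1) and (2) of Theorem \ref{thmloc} hold on a neighborhood of
$\bar a$.

It remains to find an affine neighborhood $T\subset\bA^N_S$ of $y$ and a
function $g$ as in Section \ref{sW} such that $a$ is admissible. Theorem
\ref{thmloc} then gives $\bar a\notin Z(\cG)$, a contradiction.

Let $B\subset Q=\bP(T^*(P'/S))$ be the closure of the projectivization of
the singular support of $\nu_*\cF|_{P'_K}$. We also identify $Q$ with
$\bP(T^*(P^\vee/S))$. By \cite[Section 3]{Be}, the singular support of
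$\cG|_{P^\vee_K}$ is contained in the union of the zero section and the
cone over $B_K$. The points of $B$ above $y$ are the zeros of $f$ in $P_k$
at which the class of $f$ lies in $\Hor\cF$.

In case (a) there is no such point. Since $q^\vee(B)$ is closed, $\cG$ is
lisse on the generic fiber of a neighborhood $T$ of $y$. We take $g=\pi$.

In case (b) the only such point is $x$. Near it, $B$ is the projectivized
conormal bundle of $X$ in $P'$, which is smooth over $S$ of relative
dimension $N-1$. The scheme $B\times_{P^\vee}a$ is defined in $X$ by $f$
and its partial derivatives. These generate the maximal ideal at $x$,
because the Hessian is non-degenerate and $f$ has class $\pi$ in $T^*_xX$.
So $B\times_{P^\vee}a=\Spec k$. As $B\to P^\vee$ is proper, it is a closed
immersion over a neighborhood $T$ of $y$. Its image is a divisor $V(g)$
smooth over $S$, and $g(a)$ has valuation $1$. Thus $a$ is admissible.

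Put $\Delta=V(g)_K$. The complex $\cG$ is lisse on $T_K\setminus\Delta$.
By projective duality in characteristic $0$, $B_K$ is the projectivized
conormal bundle of $\Delta$ over $T_K$. So an \'etale local smooth
retraction $T_K\to\Delta$ is locally acyclic for $\cG$. It is also locally
acyclic for the extension by zero of $\cG|_{T_K\setminus\Delta}$, which is
tamely ramified. Hence $\cG$ is lisse on $\Delta$. This completes the
proof.
\end{proof}

For other components contained in $\Hor\cF$, the divisor $q^\vee(B)$ may
be singular at $y$. The proof of Proposition \ref{prK} does not apply
there, and this is why those components are left out of Theorem
\ref{thmpure}.1.

\end{document}
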